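\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Resistivity of the holographic Kondo model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the dc resistivity of the single-channel holographic Kondo model above, near and below its large-$N$ transition. The probe is the odd-parity electron channel, which has no Kondo coupling and brings no new parameter. Above the transition we obtain the leading $1/N$ term as an explicit integral. For $T\gg T_K$ it reduces to the Kondo law $1/\ln^2(T/T_K)$, with a coefficient known in closed form. Below the transition we solve the transport problem to all orders in the condensate. The answer depends only on the phase shift and on the horizon value of the impurity scalar. An explicit scaling function joins the two regimes. For the standard parameters of the model we prove that the screened solution exists and is unique at every temperature below the transition, and that the residual resistivity lies between $71\%$ and $84\%$ of the unitarity limit.
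\end{abstract}

\maketitle

\section{Introduction}

A contest is best reported by a spectator, and the one between a magnetic impurity and the electrons around it is no exception. The impurity couples to a single partial wave, which screens it below the Kondo temperature $T_K$. A resistance measurement records how this wave interferes with those that pass undisturbed. For free electrons the outcome is well known. On cooling, the resistivity rises logarithmically \cite{Kondo}, following $1/\ln^2(T/T_K)$ for $T\gg T_K$ \cite{Abrikosov}. It then saturates at a value set by the scattering amplitude of the IR fixed point \cite{AL}.

Erdmenger, Hoyos, O'Bannon and Wu constructed a holographic version of this problem, with an $SU(N)$ spin in a strongly coupled host \cite{EHOW}. Screening appears as the condensation of an operator $\mathcal O$ below a temperature $T_c\sim T_K$. They identified the phase shift with a bulk Wilson line and inferred low-temperature power laws from scaling. The charge current correlator of this model, however, is unaffected by the impurity \cite{Fano,TwoPt}. Padhi, Tiwari, Setty and Phillips \cite{PTSP} therefore introduced a bulk Maxwell field. They reported a resistivity proportional to $-\langle\mathcal O\rangle^2\ln(T/T_K)$, to lowest order in the condensate and for $T$ just below $T_c$. Their resistivity vanishes both above $T_c$ and at $T=0$, and they left the regime $T\gg T_K$ open. Later accounts still list the logarithm among the features that the model lacks \cite{TASI,EMN}.

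A Maxwell probe in fact meets an obstruction of its own. A uniform electric field is described by a perturbation $A_x(t,z)\,dx$, where $z$ is the radial coordinate. Its pullback to an impurity brane at $x=0$ vanishes. On a fixed geometry, any such solution of the source-free Maxwell equation can thus be added to a solution of the coupled equations. The uniform response is exactly that of the empty black hole, for any condensate and any charges. The logarithm of Ref.~\cite{PTSP} comes from the static charge of the screening cloud, which is not proportional to the applied field.

In this work we restore the spectator wave and compute the resistivity $\varrho$, in units of the unitarity limit, over the whole temperature range. Below $T_c$ we find
\begin{equation}
\varrho=\frac{\sin^2\delta+\pi\phi_h^2\cos^2\delta}{1+\pi\phi_h^2}\,,
\label{eq:main}
\end{equation}
where $\delta$ is the phase shift and $\phi_h$ is the horizon value of the scalar dual to $\mathcal O$. No expansion in the condensate is made. Above $T_c$ we find Eq.~\eqref{eq:high}, which contains the Kondo logarithm, and Eq.~\eqref{eq:window} connects the two. Each result is the leading term of the $1/N$ expansion in its regime.

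Consider a wire with an impurity at the origin. Reflect the left movers so that both branches move to the right, and form $\psi_{s,p}=(\psi_R\pm\psi_L)/\sqrt2$. This step is standard for quantum dots \cite{GR,PG}, and it gives
\begin{equation}
H=-i\sum_{c=s,p}\int dx\,\psi_c^\dagger\partial_x\psi_c+\lambda_K\,\vec S_{imp}\cdot\psi_s^\dagger\vec T\psi_s\big|_{x=0}\,,
\qquad \vec S_{imp}=\chi^\dagger\vec T\chi\,.
\end{equation}
Here $\vec T$ are the $SU(N)$ generators and $\chi$ are Abrikosov fermions. The even channel $s$ is the single-channel Kondo model, and the odd channel $p$ is the spectator. The transport current $\psi_R^\dagger\psi_R-\psi_L^\dagger\psi_L=\psi_s^\dagger\psi_p+\psi_p^\dagger\psi_s$ involves both.

The dictionary of Refs.~\cite{EHOW,TwoPt} assigns to two channels a $U(2)$ Chern-Simons (CS) field $A$ at level $N$. The operators $\psi_c^\dagger\chi$ correspond to a doublet $\Phi=(\Phi_s,\Phi_p)$ on an AdS$_2$ brane at $x=0$. The brane also carries a $U(1)$ field $a_m$, with field strength $f$, dual to $\chi^\dagger\chi$. As in Refs.~\cite{EHOW,PTSP}, the geometry is a fixed BTZ black hole,
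\begin{equation}
ds^2=-h\,dt^2+\frac{dr^2}{h}+r^2dx^2\,,\qquad h=r^2-(2\pi T)^2\,,
\end{equation}
with $r=1/z$. The action is
\begin{equation}
S_K=S_{CS}[A]-N\int dt\,dr\left[\frac{f^2}{4e_2^2}+(D^m\Phi)^\dagger D_m\Phi+M^2\Phi^\dagger\Phi\right],
\label{eq:action}
\end{equation}
where $D_m=\partial_m-iA_m-ia_m$ and $m=t,r$. Near the brane we use the gauge $A_x=0$, in which
\begin{equation}
S_{CS}=\frac{N}{4\pi}\int d^3x\,\tr\,(A_t\partial_xA_r-A_r\partial_xA_t)\,.
\label{eq:CS}
\end{equation}
The sign is the one that gives right movers positive energy. The field $A$ is flat away from the brane and has limits $A^\pm$ at $x=0^\pm$. On the brane we define it, in both $D_m$ and Eq.~\eqref{eq:CS}, as the mean $\bar A=(A^++A^-)/2$. This prescription is part of our definition of the model. It reproduces the equilibrium equations of Ref.~\cite{EHOW}, and it matters only beyond first order in the jump of $A$.

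At large $r$ we fix the impurity flux, $\partial_ra_t\to Q>0$. We set $M^2=Q^2-1/4$ so that the Kondo coupling is marginal. The scalars then obey
\begin{equation}
\Phi_c\simeq r^{-1/2}\left[\alpha_c\ln\frac{r}{2\pi T_K}+\beta_c\right],\qquad \beta_s=0\,,\qquad\alpha_p=0\,.
\label{eq:bc}
\end{equation}
The condition on $\beta_s$ is the double-trace boundary condition \cite{Witten,EHOW}, written at the scale where the running coupling diverges. With it, $\alpha_s\propto\langle\mathcal O\rangle$. The condition on $\alpha_p$ says that the spectator has no Kondo coupling. The CS field obeys $A_t+A_x=0$ on the boundary, and the matrix of chiral currents is $J=-NA_t/2\pi$. We set $\hbar$ and the electron charge to one, and measure $r$ and frequencies in units of $2\pi T$, so that the horizon is at $r=1$.

\section{Current-current correlation function}

The retarded correlator of $J_{ps}$, between points on opposite sides of the impurity, equals its clean value times an amplitude $\cS(\omega)$. In terms of $W_m=(A_m)_{ps}$, this is the ratio of the outgoing to the incoming wave,
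\begin{equation}
\cS(\omega)=\lim_{r\to\infty}\frac{W_t^+}{W_t^-}\,.
\end{equation}
A voltage $V$ between the two ends of the wire sets $A_t^-=-V\sigma^x/2$ on the boundary, where $\sigma^x$ is the Pauli matrix in the $(s,p)$ basis. The clean wire carries the current $NV/2\pi$. The impurity backscatters a part $I_b=\frac12\tr\sigma^x(J^--J^+)$ of it, and we define
\begin{equation}
\varrho\equiv\frac{2\pi I_b}{NV}=\frac{1-\re\cS(0)}{2}\,.
\label{eq:rho}
\end{equation}
The conductance is $N(1-\varrho)/2\pi$, so the impurity adds a resistance $(2\pi/N)\,\varrho/(1-\varrho)$. For free electrons $\cS(0)$ is the thermal average of the one-electron scattering amplitude. In that case $\varrho$ is also the Kondo contribution to the resistivity of a dilute alloy, to first order in the concentration and in units of the unitarity limit \cite{AL,PG}. We refer to $\varrho$ as the resistivity.

Varying Eq.~\eqref{eq:action} with respect to $\bar A$ gives the junction conditions
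\begin{equation}
A_t^+-A_t^-=2\pi j^r\,,\qquad A_r^+-A_r^-=-2\pi j^t\,,\qquad
j^m=i\left[\Phi(D^m\Phi)^\dagger-(D^m\Phi)\Phi^\dagger\right].
\label{eq:junction}
\end{equation}
In equilibrium $\Phi=(\phi(r),0)$, $a_t=a(r)$ and $\bar A=0$, with
\begin{equation}
(h\phi')'+\left(\frac{a^2}{h}-M^2\right)\phi=0\,,\qquad a''=\frac{2e_2^2\phi^2a}{h}\,,\qquad a(1)=0\,.
\label{eq:static}
\end{equation}
These are the equations of the single-channel model. Since $j^t_{ss}=2a\phi^2/h$, the only nonzero components of $A^\pm$ are
\begin{equation}
(A_r^\pm)_{ss}=\mp\delta'(r)\,,\qquad\delta(r)=2\pi\int_1^r\frac{a\phi^2}{h}\,dr\,.
\end{equation}
Let $E=a'(1)$ be the flux that reaches the horizon. By Eq.~\eqref{eq:static},
\begin{equation}
\delta\equiv\delta(\infty)=\frac{\pi(Q-E)}{e_2^2}\,.
\label{eq:friedel}
\end{equation}
This is the Friedel sum rule of the model, and $2\delta$ is the Wilson line of Ref.~\cite{EHOW}.

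\medskip
\emph{Below the transition.} Take a solution of Eq.~\eqref{eq:static} with $\phi>0$ and $\alpha_s\neq0$. The fluctuations $W_m$ and $\Phi_p$ are the only ones charged under the unbroken $U(1)$ of the spectator, so they decouple from the rest. We remove $\Phi_p$ by a gauge transformation with parameter proportional to $\Phi_p/\phi$. This parameter vanishes at the boundary precisely when $\alpha_p=0$. The gauge $\Phi_p=0$ therefore implements the boundary condition and leaves $\cS$ unchanged.

In this gauge $j^m_{ps}=-\phi^2\bar W^m$. Write $W_t^\pm=(U\pm Z)e^{-i\omega t}$ and $\xi(r)=\pi\phi^2$. Suppressing the time dependence, the junction conditions become
\begin{equation}
\bar W_r=-\frac{Z}{\xi h}\,,\qquad W_r^+-W_r^-=-\frac{2\xi U}{h}\,.
\end{equation}
Flatness on the two sides, $dA-iA\wedge A=0$, requires $(\partial_r\mp i\delta')W_t^\pm=-i\omega W_r^\pm$. The sum and difference of these equations are
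\begin{equation}
U'=i\left(\delta'+\frac{\omega}{\xi h}\right)Z\,,\qquad
Z'=i\left(\delta'+\frac{\omega\xi}{h}\right)U\,.
\label{eq:UZ}
\end{equation}
The second is the covariant conservation of $j^m_{ps}$, which is the equation of motion of $\Phi_p$. The system is thus complete.

At the horizon the exponents are $\pm i\omega/2$. The infalling solution behaves as $(r-1)^{-i\omega/2}$ and has $Z=-\xi_hU$, where $\xi_h=\pi\phi_h^2$. Hence, at any frequency,
\begin{equation}
\frac{W_t^+}{W_t^-}\bigg|_{r=1}=\frac{1-\xi_h}{1+\xi_h}\,.
\end{equation}
The limit $\omega\to0$ is regular at both ends. At the horizon, the Frobenius series that multiplies $(r-1)^{-i\omega/2}$ is analytic in $\omega$ near zero. At infinity all coefficients in Eq.~\eqref{eq:UZ} are integrable, the slowest to decay being $1/(\xi h)\sim1/(r\ln^2r)$. We may therefore set $\omega=0$, where the solution is $W_t^\pm(r)=e^{\pm i\delta(r)}W_t^\pm(1)$. This gives
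\begin{equation}
\cS(0)=e^{2i\delta}\,\frac{1-\pi\phi_h^2}{1+\pi\phi_h^2}\,,
\label{eq:S}
\end{equation}
and inserting it in Eq.~\eqref{eq:rho} yields Eq.~\eqref{eq:main}.

The phase in Eq.~\eqref{eq:S} describes elastic scattering by the screening cloud. The second factor describes absorption by the horizon, which is inelastic scattering into the strongly coupled host. As a check, Eq.~\eqref{eq:UZ} conserves $\re(U^*Z)$, which is negative at the horizon. Thus $|\cS(\omega)|<1$ at all real frequencies, as unitarity requires. The reduction of dc transport to horizon data follows the idea of Ref.~\cite{IL}, and the matching across the brane is a gauge-field analogue of the calculation of energy transmission in Ref.~\cite{BCGP}.

\medskip
\emph{Above the transition.} Now $\phi=0$, and $\varrho$ vanishes classically. The first contribution is a loop of $\Phi$, much as the conductivity of a holographic Fermi surface comes from a bulk loop \cite{FILMV}. Exchange of $a_m$ or $A$ costs a further factor of $1/N$. The jump of $A$ is also of order $1/N$, so to leading order the brane sees the incoming flat connection. Gauging this connection away rotates the boundary condition \eqref{eq:bc} by $e^{i\theta\sigma^x/2}$, with $\dot\theta=V$. The operator conjugate to $\theta$ is the backscattered current. By Eqs.~\eqref{eq:bc} and \eqref{eq:junction} it equals
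\begin{equation}
I_b=\frac N2\tr\sigma^xj^r\Big|_{r\to\infty}=\frac{iN}{2}\left(\beta_p\alpha_s^\dagger-\alpha_s\beta_p^\dagger\right).
\end{equation}
The Kubo formula for $I_b/V$ then gives
\begin{equation}
\varrho=\frac{\pi}{NT}\int_{-\infty}^\infty dt\,\langle I_b(t)I_b(0)\rangle\,.
\label{eq:kubo}
\end{equation}

The fields $\Phi_s$ and $\Phi_p$ are independent and Gaussian, and they obey the same bulk equation. Its infalling solution has $\beta/\alpha=-D(\omega)$, where
\begin{equation}
D(\omega)=\ell+\Psi\!\left(\tfrac12+iQ-i\omega\right)-\Psi\!\left(\tfrac12+iQ\right),\qquad\ell=\ln\frac{T}{T_c}\,,
\label{eq:D}
\end{equation}
and $\Psi$ is the digamma function. This function was found in Refs.~\cite{Fano,TwoPt}, and Appendix~\ref{app:normal} rederives it in our conventions. The variables $\alpha$ and $N\beta$ are conjugate. In the spectator channel $\alpha_p$ is the source of $N\beta_p$, while in the Kondo channel $-N\beta_s$ is the source of $\alpha_s$. The two retarded susceptibilities are therefore
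\begin{equation}
G_p=-ND\,,\qquad G_s=\frac{1}{ND}\,.
\end{equation}
Equation \eqref{eq:kubo} has two equal Wick contractions. With $n_B$ the Bose function, the fluctuation-dissipation theorem gives
\begin{equation}
\varrho=\frac{1}{NT}\int d\omega\,n_B(1+n_B)\im G_p\im G_s
=\frac{\pi}{2N}\int\frac{d\omega}{\sinh^2\pi\omega}\,\frac{(\im D)^2}{|D|^2}\,.
\end{equation}
The identity $\im\Psi(\frac12+iy)=\frac\pi2\tanh\pi y$ implies
\begin{equation}
\im D=-\frac{\pi\sinh\pi\omega}{2\cosh\pi Q\,\cosh\pi(Q-\omega)}\,.
\label{eq:ImD}
\end{equation}
Setting $y=Q-\omega$, we obtain for every fixed $T>T_c$
\begin{equation}
\varrho=\frac CN\int_{-\infty}^\infty\frac{\pi\,dy}{2\cosh^2\pi y}\,
\frac{1}{\left|\ell+\Psi(\frac12+iy)-\Psi(\frac12+iQ)\right|^2}\,,
\qquad C=\frac{\pi^2}{4\cosh^2\pi Q}\,.
\label{eq:high}
\end{equation}

The weight $\pi/(2\cosh^2\pi y)$ integrates to one. Moreover $\re\Psi(\frac12+iy)$ is bounded below and grows only logarithmically, so we can expand in $1/\ell$ under the integral. The result is
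\begin{equation}
\varrho=\frac{\pi^2}{4N\cosh^2\pi Q}\,\frac{1}{\ln^2(T/T_K)}\left[1+O\!\left(\frac1{\ln(T/T_K)}\right)\right],\qquad T\gg T_K\,.
\label{eq:log}
\end{equation}
This is the log-rise, in the regime where Kondo found it. In terms of the bare coupling $\lambda\propto N\lambda_K$ at a cutoff $\Lambda$, defined by $T_K=\Lambda e^{-1/\lambda}$, the leading logarithms are
\begin{equation}
\varrho=\frac CN\left[\lambda^2+2\lambda^3\ln\frac\Lambda T+\dots\right].
\end{equation}
The second term has the order in the coupling, and the sign, of Kondo's term \cite{Kondo}. The mechanism parallels the $1/N$ hybridization fluctuations of the free-electron model \cite{RN}.

\medskip
\emph{Near the transition.} As $\ell\to0^+$, the integral in Eq.~\eqref{eq:high} is dominated by a Lorentzian peak near $y=Q$. Using $\re\Psi'(\frac12+iQ)=2C$, we find $\varrho\to C/(N\ell)$. This divergence comes from the static mode of $\Phi_s$, which must now be treated beyond the Gaussian approximation. We label that mode by $\xi_h=\pi|\Phi_s(1)|^2$. Appendix~\ref{app:normal} shows that $\xi_h=2\pi C|\alpha_s|^2$ and that its Euclidean action is
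\begin{equation}
S_E=\frac NC\left[\ell\,\xi_h+\frac{\xi_h^2}{2b}+\dots\right],
\label{eq:landau}
\end{equation}
with the constant $b>0$ given in Eq.~\eqref{eq:b}.

Consider the window $\ell=O(N^{-1/2})$, where $\xi_h=O(N^{-1/2})$. The omitted terms in $S_E$ are then $O(N^{-1/2})$. All other modes remain Gaussian and shift $\ell$ only by $O(1/N)$. The soft mode relaxes at a rate of order $N^{-1/2}T$, whereas the correlator of $\beta_p$ decays at a rate of order $T$. We can thus hold $\alpha_s$ constant in Eq.~\eqref{eq:kubo}, which gives
\begin{equation}
\varrho=\frac{\pi}{N}\langle|\alpha_s|^2\rangle\lim_{\omega\to0}\frac{\im G_p}{\omega}
=2\pi C\langle|\alpha_s|^2\rangle=\langle\xi_h\rangle\,.
\end{equation}
This agrees with Eq.~\eqref{eq:main} at first order in $\phi_h^2$, and so checks its normalization by a separate calculation. The measure $d^2\alpha_s$ is uniform in $\xi_h\ge0$. The average is therefore a truncated Gaussian integral, as for a small superconducting grain \cite{MSD}:
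\begin{equation}
\varrho=\sqrt{\frac{2Cb}{N}}\left[\frac{e^{-\tau^2}}{\sqrt\pi\,\operatorname{erfc}\tau}-\tau\right],
\qquad\tau=\sqrt{\frac{Nb}{2C}}\,\ln\frac{T}{T_c}\,.
\label{eq:window}
\end{equation}
This function is smooth at $T_c$. For $\tau\to+\infty$ it tends to $C/(N\ell)$ and matches Eq.~\eqref{eq:high}. For $\tau\to-\infty$ it matches Eq.~\eqref{eq:main}, which just below the transition reads
\begin{equation}
\varrho\simeq b\ln\frac{T_c}{T}\ \propto\ \frac{\langle\mathcal O\rangle^2}{T_c}\,.
\end{equation}
This is the regime considered in Ref.~\cite{PTSP}. We recover the factor $\langle\mathcal O\rangle^2/T_c$ found there, but no further factor of $\ln(T/T_K)$.

\medskip
\emph{The IR limit.} Finally we specialize to the parameters of Ref.~\cite{EHOW}, which are $Q=1/2$, $M=0$ and $e_2=1$. The screened solution has previously been constructed numerically. In Appendix~\ref{app:screened} we prove that it exists and is unique for each $T<T_c$, and that $\phi>0$ and $\alpha_s\ne0$. We also prove that $\phi_h$ strictly increases and $E$ strictly decreases on cooling, and that as $T\to0$
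\begin{equation}
E\to0\,,\qquad\phi_h\to\phi_\infty\,,\qquad\frac1{16}\le\phi_\infty^2\le\frac18\,.
\label{eq:IR}
\end{equation}
In particular, $\phi_h$ stays finite without the quartic potential suggested in Ref.~\cite{Quench}.

By Eqs.~\eqref{eq:friedel} and \eqref{eq:S}, the phase shift grows monotonically from $0$ to $\pi/2$, while $|\cS(0)|$ falls monotonically. Hence $\varrho=\frac12(1-|\cS(0)|\cos2\delta)$ strictly increases until it reaches $1/2$, and it exceeds $1/2$ at all lower temperatures. Its limit is
\begin{equation}
\varrho(0)=\frac{1}{1+\pi\phi_\infty^2}\,,\qquad
0.71<\frac{8}{8+\pi}\le\varrho(0)\le\frac{16}{16+\pi}<0.84\,.
\end{equation}
The screened impurity is thus a strong scatterer, although it does not reach the unitarity limit. At the IR fixed point Eq.~\eqref{eq:static} gives $a\propto r^\Delta$ with $\Delta(\Delta-1)=2\phi_\infty^2$. Reference \cite{EHOW} identified $\Delta$ as the dimension of the leading irrelevant operator. The residual resistivity and this exponent are therefore tied together:
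\begin{equation}
\varrho(0)=\left[1+\frac\pi2\Delta(\Delta-1)\right]^{-1},\qquad1.11<\Delta<1.21\,.
\end{equation}

\section{Conclusion}

The resistance of a Kondo impurity is measured by a current that connects the screening channel to a spectator channel. Once that current is included, the holographic model has a resistivity curve of the Kondo type. It rises as $1/\ln^2(T/T_K)$ at order $1/N$, passes smoothly through $T_c$ at order $N^{-1/2}$, and saturates at order one. This establishes the expectation, stated in Ref.~\cite{PTSP}, that $1/N$ effects round the transition and produce a log-rise above it. The vanishing IR resistivity proposed there is not borne out. Instead, inelastic scattering survives at $T=0$, as it does at the non-Fermi-liquid fixed points of the overscreened Kondo model \cite{AL}.

Our results hold on a fixed geometry, with $N\to\infty$ taken at fixed $T/T_K$ or fixed $\tau$. Equations \eqref{eq:high} and \eqref{eq:window} apply for any $Q>0$ and any $e_2$, and Eq.~\eqref{eq:main} applies to any nodeless screened solution. We have proved the existence of that solution at all $T<T_c$, and the IR bounds, only for $M=0$. We have not shown that $\varrho$ is monotonic over the entire temperature range.

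\appendix

\section{Solution of the unscreened AdS$_2$ brane}
\label{app:normal}

For $\phi=0$ we have $a=Q(r-1)$, and each scalar obeys
\begin{equation}
(h\Phi')'+\left[\frac{(\omega+a)^2}{h}-M^2\right]\Phi=0\,.
\end{equation}
In the variable $u=(r-1)/(r+1)$ this equation has three regular singular points. The exponents are $\pm i\omega/2$ at $u=0$, $(\frac12,\frac12)$ at $u=1$, and $\pm i(\omega/2-Q)$ at infinity. The infalling solution is
\begin{equation}
\Phi=u^{-i\omega/2}(1-u)^{1/2}\,{}_2F_1(\nu_1,\nu_2;\nu_1+\nu_2;u)\,,\qquad
\nu_1=\tfrac12+iQ-i\omega\,,\quad\nu_2=\tfrac12-iQ\,.
\end{equation}
At large $r$, with $\gamma$ denoting Euler's constant,
\begin{equation}
\Phi\simeq\frac{\sqrt2\,\Gamma(\nu_1+\nu_2)}{\Gamma(\nu_1)\Gamma(\nu_2)}\,r^{-1/2}
\left[\ln\frac r2-\Psi(\nu_1)-\Psi(\nu_2)-2\gamma\right].
\label{eq:asym}
\end{equation}
In our units the logarithm in Eq.~\eqref{eq:bc} is $\ln(rT/T_K)$. Comparing the two expansions gives Eq.~\eqref{eq:D}, with
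\begin{equation}
T_c=\tfrac12T_K\exp\left[-2\gamma-2\re\Psi(\tfrac12+iQ)\right].
\end{equation}
The Gaussian theory is stable for $\ell>0$. Indeed, by Eq.~\eqref{eq:ImD} the only real frequency at which $D$ is real is $\omega=0$, where $D=\ell$. In the upper half plane $D$ is analytic, and $\re D\to+\infty$ at infinity. By the argument principle it has no zeros there.

The static mode, normalized to one at the horizon, is
\begin{equation}
\phi_0=(1-u)^{1/2}F(u)\,,\qquad F(u)={}_2F_1(\tfrac12+iQ,\tfrac12-iQ;1;u)>0\,.
\label{eq:zero}
\end{equation}
By Eq.~\eqref{eq:asym} it has $\alpha=\sqrt2\cosh(\pi Q)/\pi$. For $\Phi_s=\phi_h\phi_0$ this means $\xi_h=2\pi C|\alpha_s|^2$. Euclidean time has period $2\pi$, so the quadratic action is $2\pi ND(0)|\alpha_s|^2=N\ell\xi_h/C$.

The quartic term is the Coulomb energy of this mode. The charge outside the radius $r$ is
\begin{equation}
n(r)=\int_r^\infty\frac{2a|\Phi_s|^2}{h}\,dr=2Q|\phi_h|^2\int_u^1F^2\,du\,.
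\end{equation}
Write $a=Q(r-1)+a_1$, with $a_1(1)=0$ and $Q$ fixed. After an integration by parts, the terms of the free energy that contain $a_1$ are $-N\int dr\,(a_1'^2/2e_2^2+na_1')$. They are stationary at $a_1'=-e_2^2n$, where they equal $\frac12Ne_2^2\int n^2dr$. Multiplying by $2\pi$ gives Eq.~\eqref{eq:landau}, with
\begin{equation}
\frac1b=\frac{16\,Ce_2^2Q^2}{\pi}\int_0^1du\left[\frac{1}{1-u}\int_u^1F(u')^2\,du'\right]^2.
\label{eq:b}
\end{equation}
The integral converges because $F$ diverges only logarithmically at $u=1$.

\section{Solution of the screened AdS$_2$ brane}
\label{app:screened}

We take $Q=1/2$, $M=0$ and $e_2=1$. Other values of $e_2$ follow by replacing $\phi$ with $e_2\phi$. With $v=a^2/h$, Eq.~\eqref{eq:static} reads
\begin{equation}
(h\phi')'=-v\phi\,,\qquad a''=2\phi^2a/h\,.
\label{eq:B}
\end{equation}
A regular solution is fixed by its horizon data $\phi_h>0$ and $E$. We call it admissible if $a'(\infty)=1/2$. This requires $E>0$, since $a'$ keeps the sign of $E$.

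\medskip
\emph{Bounds.} For an admissible solution $a$ is convex. Hence $\epsilon=a/(r-1)$ is increasing and at most $1/2$, and $v=\epsilon^2u$. The function $P=-h\phi'/\phi$ obeys
\begin{equation}
P'=v+P^2/h\,,\qquad P(1)=0\,.
\label{eq:ric}
\end{equation}
The function $\bar P=2(r-1)v$ exceeds $P$ near the horizon, where $\bar P\simeq4P$. It also satisfies
\begin{equation}
\bar P'>2\epsilon^2u\ge\epsilon^2u+4\epsilon^4u^3=v+\bar P^2/h\,.
\end{equation}
Thus $P$ can never reach $\bar P$, and for all $r>1$
\begin{equation}
0<P<2(r-1)v\,.
\label{eq:barrier}
\end{equation}
It follows that $\phi$ is positive and decreasing. Since $v\to1/4$, $\phi$ decays as a power, and the corrections to $v$ are then power suppressed. So $\phi$ approaches a combination of $r^{-1/2}\ln r$ and $r^{-1/2}$. Because $v\le u/4$, comparison in Eq.~\eqref{eq:ric} gives $\phi\ge\phi_h\phi_0$, with $\phi_0$ from Eq.~\eqref{eq:zero}. The logarithm is therefore present:
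\begin{equation}
\phi\simeq\alpha_sr^{-1/2}(\ln r+c)\,,\qquad\alpha_s>0\,,\qquad
\frac Pr\simeq\frac12-\frac{1}{\ln r+c}\,.
\label{eq:c}
\end{equation}
The boundary condition \eqref{eq:bc} assigns to this solution the temperature $T=T_Ke^c$.

Differentiation and Eq.~\eqref{eq:B} give the identity
\begin{equation}
\left[\tfrac12a'^2-h\phi'^2-v\phi^2+2r\phi\phi'+\phi^2\right]'=4r\phi'^2-\frac{4\phi\phi'}{h}\,.
\end{equation}
Integrating it, and using $\phi'(1)=0$, we obtain the sum rule
\begin{equation}
\frac18-\frac{E^2}{2}-\phi_h^2=4\int_1^\infty\left(r\phi'^2-\frac{\phi\phi'}{h}\right)dr>0\,.
\label{eq:sum}
\end{equation}
In particular $2\phi^2<1/4$ everywhere. Next let $w=(r-1)a'/a$. It starts at $w(1)=1$ and obeys $(r-1)w'=w-w^2+2\phi^2u$. The right side is positive at $w=1$ and negative at $w=5/4$, so
\begin{equation}
1\le w\le5/4\,.
\label{eq:w}
\end{equation}

\medskip
\emph{Monotonicity.} Consider an infinitesimal change of the horizon data, $d\phi=X\phi$ and $da=Ya$, that preserves $a'(\infty)$. Then $Y(\infty)=0$, and $X$ is bounded because $\alpha_s>0$. With $m=v\phi^2$, the linearized equations are
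\begin{equation}
(h\phi^2X')'=-2mY\,,\qquad(a^2Y')'=4mX\,.
\label{eq:lin}
\end{equation}
Define two operators that preserve positivity,
\begin{equation}
(LX)(r)=\int_r^\infty\frac{dr_1}{a^2}\int_1^{r_1}4mX\,dr_2\,,\qquad
(KX)(r)=\int_1^r\frac{dr_1}{h\phi^2}\int_1^{r_1}2m\,LX\,dr_2\,.
\end{equation}
The integrals converge for bounded $X$, by Eq.~\eqref{eq:c}. Regularity at the horizon turns Eq.~\eqref{eq:lin} into $Y=-LX$ and $X=X(1)+KX$.

To show that $K$ is a contraction, we use the comparison functions
\begin{equation}
\tilde X=\frac Pr\,,\qquad\tilde Y=1+\frac1{r^2}-\frac1{r^3}-\frac{ha'}{ra}\,.
\end{equation}
Equations \eqref{eq:B} and \eqref{eq:ric} give
\begin{align}
(h\phi^2\tilde X')'+2m\tilde Y&=\frac{2\phi^2}{r^3}\left[(2r-1)v-P\right],
\label{eq:sup1}\\
(a^2\tilde Y')'-4m\tilde X&=\frac{2a^2}{r^5(r-1)}\left[r(3-r)w+3(r-1)(r-2)-\frac{2\phi^2r^3}{r+1}\right].
\label{eq:sup2}
\end{align}
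By Eq.~\eqref{eq:barrier}, the right side of Eq.~\eqref{eq:sup1} is at least $2m/r^3$. By Eq.~\eqref{eq:w} and $2\phi^2<1/4$, the bracket in Eq.~\eqref{eq:sup2} is at least $\frac74r^2-6r+6$ for $r\le3$, and at least $\frac32r^2-\frac{21}4r+6$ for $r\ge3$. Both quadratics have negative discriminant, so the bracket is positive.

Now $h\phi^2\tilde X'$ and $a^2\tilde Y'$ vanish at the horizon, and $\tilde Y(\infty)=0$. Integrating Eq.~\eqref{eq:sup2} twice gives $-\tilde Y\ge L\tilde X$. Integrating Eq.~\eqref{eq:sup1} twice then gives
\begin{equation}
\tilde X-K\tilde X\ge\int_1^r\frac{dr_1}{h\phi^2}\int_1^{r_1}\frac{2m}{r_2^3}\,dr_2\,.
\end{equation}
Both $\tilde X$ and the right side are positive for $r>1$. Both vanish exactly as $(r-1)^2$ at the horizon and tend to positive constants at infinity. Hence $K\tilde X\le\vartheta\tilde X$ for some $\vartheta<1$, and $K$ is a contraction in the norm $\sup|X|/\tilde X$.

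For any bounded $X$, the function $KX$ is bounded and is $O((r-1)^2)$ at the horizon, so it has finite norm. The equation for $X$ therefore has the unique solution
\begin{equation}
X=X(1)\Big[1+\sum_{k\ge1}K^k1\Big].
\end{equation}
If $X(1)=0$, the variation vanishes. If $X(1)>0$, then $X>0$ and $Y<0$ everywhere, and $h\phi^2X'$ increases to a positive limit. By Eq.~\eqref{eq:c} this limit is $-\alpha_s^2\,dc$. We conclude that
\begin{equation}
d\phi_h>0\quad\Longrightarrow\quad dE<0\quad\text{and}\quad dc<0\,.
\label{eq:mono}
\end{equation}

\medskip
\emph{Existence and uniqueness.} Near any solution with $E>0$ and $a'\le1/2$, the function $\phi/\phi_h$ decays as a power, uniformly in the horizon data. So $a'(\infty)$ is a smooth function of $(\phi_h^2,E)$ there. This includes $\phi_h=0$, where $a'(\infty)=E$. At an admissible solution its derivative with respect to $E$ is nonzero, since otherwise there would be a nonzero variation with $X(1)=0$.

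The admissible data thus form smooth curves. By Eq.~\eqref{eq:mono}, each is the graph of a decreasing function $\phi_h^2(E)$. The curves lie in the bounded region allowed by Eq.~\eqref{eq:sum}, and they can end only at $\phi_h=0$ or $E=0$. Followed toward larger $E$, each must end at $(\phi_h^2,E)=(0,\frac12)$. By the implicit function theorem, exactly one curve leaves that point. There is therefore exactly one admissible solution for each $E\in(0,\frac12)$. Its temperature increases strictly with $E$, and tends to $T_c$ as $E\to\frac12$ because $\phi/\phi_h\to\phi_0$.

It remains to show that $T\to0$ as $E\to0$. Since $a''\le a/(4h)$, the ratio $a/E$ is bounded on compact intervals. Hence $\epsilon(R)$ and $P(R)$ tend to zero at any fixed $R>1$. For $r>R$, $P$ is bounded above by the solution of Eq.~\eqref{eq:ric} with $v=u/4$ and the same value at $R$. By Eq.~\eqref{eq:c}, $c$ is bounded above by the constant $c$ of that solution. When $P(R)=0$ and $R$ is large, that solution corresponds to the profile $r^{-1/2}[\ln(r/R)+2]$, up to $O(1/R)$ corrections in its coefficients. Therefore $\limsup_{E\to0}c\le-\ln R+O(1)$. As $R$ is arbitrary, $c\to-\infty$. Every temperature in $(0,T_c)$ is thus attained exactly once.

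\medskip
\emph{Zero temperature.} By Eqs.~\eqref{eq:sum} and \eqref{eq:mono}, $\phi_h^2$ increases to a limit $\phi_\infty^2\le1/8$. For the lower bound, Eq.~\eqref{eq:barrier} gives $-2r\phi'/\phi=2rP/h<1$, and so
\begin{equation}
4\int_1^\infty r\phi'^2\,dr<-2\int_1^\infty\phi\phi'\,dr=\phi_h^2\,.
\end{equation}
It also gives $-4\phi\phi'/h\le8\phi_h^2\epsilon^2/(r+1)^3$. The integral of this term vanishes as $E\to0$, by dominated convergence. The sum rule \eqref{eq:sum} then yields $1/8\le2\phi_\infty^2$, which completes the proof of Eq.~\eqref{eq:IR}.

\end{document}
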